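\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\scal}{scal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newenvironment{pfc}{\emph{Proof of Claim:}\;}{\hfill$\square$\medskip}

\begin{document}

\title[Dehn filling with many cusps and volumes of lifts]{Dehn filling with many cusps and the volume of link complements in Seifert-fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We prove that the Dehn fillings of a hyperbolic $3$-manifold of volume $V$ are controlled by a list of at most $C^V$ partial fillings: every filling extends a member of the list which is either exceptional or has almost the same volume. In particular, the number of isolated exceptional fillings is at most exponential in $V$. We deduce that if $\gamma$ is a filling geodesic on a closed hyperbolic $2$-orbifold, then all but an exponentially small proportion of its lifts to a Seifert-fibered space, with twisting in a large fixed range, have complement of volume close to the largest possible value $2v_8\,i(\gamma,\gamma)$.

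\section{Introduction}

Let $p\colon M\to\mathcal O$ be an orientable Seifert-fibered space over a closed orientable hyperbolic $2$-orbifold. Let $\gamma$ be a geodesic multi-curve in $\mathcal O$ which misses the cone points and has only double points, and write $i(\gamma,\gamma)$ for their number. The components of $\mathcal O\setminus\gamma$ are its \emph{faces}, and $\gamma$ is \emph{filling} if each face is a disk with at most one cone point. A \emph{lift} of $\gamma$ is a link $\bar\gamma\subset M$ which $p$ maps onto $\gamma$, injectively away from the double points. Its complement is denoted by $M_{\bar\gamma}$. Building on work of Foulon and Hasselblatt \cite{FH}, Cremaschi and Rodr\'iguez-Migueles proved the following.

\begin{theorem}[\cite{CRM}]\label{crm}
If $\gamma$ is filling, then $M_{\bar\gamma}$ is hyperbolic for every lift $\bar\gamma$, and $\Vol(M_{\bar\gamma})<8v_3\,i(\gamma,\gamma)$.
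\end{theorem}

Here $v_3$ and $v_8$ are the volumes of the regular ideal tetrahedron and octahedron. The same paper uses alternating diagrams to build particular geodesics and lifts whose volume grows linearly in $i(\gamma,\gamma)$, and it ends by asking for estimates of $\Vol(M_{\bar\gamma})$ among geodesics of bounded length. The answer depends on the lift. The canonical lift to the unit tangent bundle has volume at most linear in the length \cite{BPS}, and its volume can even stay bounded \cite{RM}, while $i(\gamma,\gamma)$ is typically quadratic in the length \cite{Lal}.

We determine the volume of most lifts. The lifts of $\gamma$ are described by one twisting parameter for each face, Turaev's \emph{gleam} \cite{Tur}. Given a lift $\bar\gamma$ and integers $g=(g_R)$, indexed by the faces and with sum zero, adding $g_R$ to the gleam of $R$ gives another lift $\bar\gamma^g\subset M$; see Section \ref{volume}.

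\begin{theorem}\label{typical}
For every $\varepsilon>0$ there is $K$, depending only on $\varepsilon$, with the following property. Let $\bar\gamma\subset M$ be any lift of a filling geodesic multi-curve $\gamma$ in $\mathcal O$, and let $w\geq K$ be an integer. Among the vectors $g$ with sum zero and $|g_R|\leq w$ for all $R$, all but a proportion $e^{-i(\gamma,\gamma)}$ satisfy
$$(2v_8-\varepsilon)\,i(\gamma,\gamma)-K|\chi(\mathcal O)|\leq\Vol(M_{\bar\gamma^g})<2v_8\,i(\gamma,\gamma).$$
\end{theorem}

The upper bound holds for all lifts and is due to Costantino and Thurston \cite{CT}: every $M_{\bar\gamma}$ is a Dehn filling of one manifold of volume $2v_8\,i(\gamma,\gamma)$. When \emph{all} the filling slopes are long, a matching lower bound follows from the theorem of Futer, Kalfagianni and Purcell \cite{FKP}; see also \cite{IK}. The content of Theorem \ref{typical} is that $K$ does not depend on $\gamma$. For fixed $w$, a positive proportion of the slopes of a typical lift may be short. Filling them changes the geometry and can make other slopes short, and one has to show that this chain reaction stops.

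Theorem \ref{typical} comes from a deterministic description of the lifts which lose volume.

\begin{theorem}\label{patterns}
For every $\varepsilon>0$ there are $C,\delta>0$, depending only on $\varepsilon$, with the following property. For each filling geodesic multi-curve $\gamma$ in $\mathcal O$ there is a list of at most $C^{i(\gamma,\gamma)}$ patterns, each prescribing the gleams of at least $\delta\,i(\gamma,\gamma)$ faces, such that every lift of $\gamma$, to any $M$ over $\mathcal O$, either matches a pattern or satisfies
$$\Vol(M_{\bar\gamma})\geq(2v_8-\varepsilon)\,i(\gamma,\gamma)-C|\chi(\mathcal O)|.$$
\end{theorem}

Both statements follow from our main result, which concerns arbitrary cusped hyperbolic manifolds. We allow a Dehn filling to leave some cusps unfilled, and call it \emph{exceptional} if the result is not hyperbolic.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $C$ such that each orientable hyperbolic $3$-manifold $N$ of finite volume $V$ has a set $\mathcal F$ of at most $C^V$ Dehn fillings with the following property. Every Dehn filling $s$ of $N$ extends some $s'\in\mathcal F$ for which either
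\begin{enumerate}
\item $s'$ is exceptional, or
\item $N(s')$ and $N(s)$ are hyperbolic and $\Vol(N(s))\geq(1-\varepsilon)\Vol(N(s'))$.
\end{enumerate}
\end{theorem}

The standard approach to a manifold with $n$ cusps is to fill one short slope at a time, as in Gordon's count of links with a given complement \cite{Gor}. It has to record the order in which the cusps become short, and gives a list of size $n!\,C^n$. Since $n\leq V/v_3$ \cite{Ada}, this is $V^{O(V)}$. Such a bound says nothing about fillings with slopes in a fixed range, because there are only exponentially many of those to begin with.

An exceptional filling is \emph{isolated} if none of its proper sub-fillings is exceptional. Martelli, Petronio and Roukema \cite{MPR,Mar} enumerated these fillings for chain links with up to seven components, and observed that their number appears to grow exponentially. We obtain an exponential upper bound in general.

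\begin{corollary}\label{isolated}
There is a universal constant $C$ such that an orientable hyperbolic $3$-manifold of volume $V$ has at most $C^V$ isolated exceptional Dehn fillings.
\end{corollary}

To prove Theorem \ref{main} we keep a guess for each unknown slope and fill along all the guesses with a small cone angle. These orbifold fillings cannot destroy hyperbolicity, but they do affect the volume. A guess is revised only when this lowers the volume by a definite amount, so there are $O(V)$ revisions, and we record one bit for each. Counting through a short record of a deterministic procedure is the method of Kleitman and Winston \cite{KW}. The drop in volume comes from Perelman's work, which was applied to drilling and filling by Agol and Dunfield \cite{AST} and more recently by Viaggi \cite{Via}.

These results do not estimate the volume of a prescribed lift, such as the canonical one. They also need $w$ to be large, and do not cover lifts which differ only by crossing changes; see Question \ref{question}.

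\medskip
\noindent\textbf{Outline:} Section \ref{prelim} fixes notation and states the results that we quote. In Section \ref{filling} we prove Theorem \ref{main} and Corollary \ref{isolated}. In Section \ref{volume} we prove Theorems \ref{patterns} and \ref{typical}.

\section{Dehn fillings and orbifolds}\label{prelim}

All $3$-orbifolds will be orientable, with singular set a finite and possibly empty union of disjoint circles. Hyperbolic metrics are complete and of finite volume, and $\Vol(O)$ is the hyperbolic volume of $O$.

\begin{definition}
Let $N$ be a hyperbolic $3$-manifold with cusp tori $T_1,\dots,T_n$. A \emph{Dehn filling} of $N$ is a family $s=(s_j)_{j\in J}$ of primitive classes $s_j\in H_1(T_j;\Z)$, where $J\subset\{1,\dots,n\}$. The filled manifold is $N(s)$. For $A\subset J$ we call $s|_A=(s_j)_{j\in A}$ a \emph{sub-filling} of $s$, and say that $s$ \emph{extends} it.
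\end{definition}

A \emph{tube} of radius $\rho$ is the quotient of the closed $\rho$-neighbourhood of a geodesic in $\mathbb H^3$ by a discrete cocompact group of screw motions along that geodesic. Its boundary is a flat torus. Its \emph{meridian} is the class $m$ on this torus which comes from a circle around the geodesic in $\mathbb H^3$. Thus $m$ has length $|m|=2\pi\sinh\rho$, and $m$ is $k$ times a primitive class if the core is singular of order $k$. Conversely, every flat torus with a non-zero homology class $m$ bounds a unique tube with meridian $m$.

We regard a horoball neighbourhood of a cusp as a tube with $\rho=|m|=\infty$. The boundary of a tube $U$ has mean curvature $\coth\rho+\tanh\rho=2\coth2\rho$, and
\begin{equation}\label{tubevol}
\Vol(U)=\tfrac12\Area(\partial U)\,\tau(|m|),\qquad\text{where }\ \tau(x)=\frac{x}{\sqrt{x^2+4\pi^2}},\quad\tau(\infty)=1.
\end{equation}

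\begin{definition}
Let $U_j$ be finitely many disjoint embedded tubes in a hyperbolic orbifold $O$, with meridians $m_j$, and let $m_j'$ be a non-zero class on $\partial U_j$. The \emph{refilling} of $O$ along the $m_j'$ is the orbifold $O'$ obtained by replacing each $U_j$ with the tube $U_j'$ which has the same flat boundary and has meridian $m_j'$.
\end{definition}

\begin{lemma}\label{margulis}
There is a universal $\mu>0$ with the following property. Let $O$ be a hyperbolic orbifold all of whose singular circles have order $k\geq7$. Then the cusps and singular circles of $O$ have disjoint embedded tube neighbourhoods on whose boundaries every non-zero class has length at least $\mu$. In particular, these tori have area at least $\mu^2/2$ and the meridians have length at least $k\mu$.
\end{lemma}

\begin{proof}
Write $O=\mathbb H^3/\Gamma$ and take $\mu$ smaller than the Margulis constant for discrete groups, torsion allowed. Let $G<\Gamma$ be the stabiliser of a parabolic fixed point or of a singular axis. As the singular set of $O$ is a union of disjoint circles, $G$ consists of parabolic translations or of screw motions. The points moved at most $\mu$ by some non-trivial element of $G$ form a horoball or a neighbourhood of the axis.

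Each such point is moved at most $\mu$ by an element of $G$ of order $k$ or $\infty$, since among the non-trivial rotations in $G$ those of angle $\pm2\pi/k$ move points the least. In a discrete elementary group, any two elements of order at least $7$ have the same fixed points at infinity. By the Margulis lemma, the regions of distinct groups $G$ are therefore disjoint, and they project to disjoint embedded tubes. A primitive class on the boundary of one of these tubes represents a non-trivial element of $G$, which moves boundary points by at least $\mu$.
\end{proof}

We will use two known theorems. The first is the combination underlying the $2\pi$-theorem \cite{BH} and its volume estimate \cite{FKP}. Hyperbolicity follows from the geometrization of manifolds and orbifolds \cite{KL,BLP}, and the inequality is due to Boland, Connell and Souto \cite{BCS}.

\begin{theorem}\label{negative}
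Let $O$ be a $3$-orbifold with a complete finite-volume metric $h$ which is hyperbolic outside a compact set and has sectional curvature at most $-a<0$. Then $O$ is hyperbolic and $\Vol(O)\geq a^{3/2}\Vol(O,h)$.
\end{theorem}

\begin{theorem}[Perelman; see \cite{And,KL}]\label{perelman}
Let $O$ be a closed hyperbolic $3$-orbifold and $h$ any smooth metric on $O$. If $\scal_-$ is the negative part of the scalar curvature of $h$, then
$$\int_O|\scal_-|^{3/2}\,dv_h\geq6^{3/2}\Vol(O).$$
\end{theorem}

Theorem \ref{perelman} is usually stated by saying that the Yamabe invariant equals $-6\Vol(O)^{2/3}$. The form above follows because, by H\"older's inequality, the Yamabe constant of $h$ is at least $-\|\scal_-\|_{L^{3/2}}$. In both theorems, the inequality for orbifolds follows from the one for manifolds by passing to a finite cover.

\section{Dehn filling with many cusps}\label{filling}

This section is devoted to our main result.

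\begin{repmain}
For every $\varepsilon>0$ there is $C$ such that each orientable hyperbolic $3$-manifold $N$ of finite volume $V$ has a set $\mathcal F$ of at most $C^V$ Dehn fillings with the following property. Every Dehn filling $s$ of $N$ extends some $s'\in\mathcal F$ for which either $s'$ is exceptional, or $N(s')$ and $N(s)$ are hyperbolic and $\Vol(N(s))\geq(1-\varepsilon)\Vol(N(s'))$.
\end{repmain}

We need one lower and one upper bound for the volume of a refilling. The lower bound is a variant of the estimate in \cite{FKP}. What matters is that it is independent of the number of tubes.

\begin{lemma}\label{long}
For every $\eta>0$ there is $L$ such that the following holds. If $O'$ is a refilling of a hyperbolic orbifold $O$ with $|m_j|\geq L$ and $|m_j'|\geq L$ for all $j$, then $O'$ is hyperbolic and $\Vol(O')\geq(1-\eta)\Vol(O)$.
\end{lemma}

\begin{proof}
In a tube of radius $\rho$, let $r$ be the distance to the boundary, and let $x,y$ be orthonormal Euclidean coordinates on the boundary with $x$ in the direction of the meridian. The metric is
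$$dr^2+\frac{\sinh^2(\rho-r)}{\sinh^2\rho}\,dx^2+\frac{\cosh^2(\rho-r)}{\cosh^2\rho}\,dy^2.$$
As $\rho\to\infty$, this converges in $C^2$ on $0\leq r\leq1$ to the cusp metric $dr^2+e^{-2r}(dx^2+dy^2)$, which does not depend on the choice of axes. So for large $L$ the metrics of $U_j$ and $U_j'$ are $C^2$-close on $\partial U_j\times[0,1]$, by an amount depending only on $L$.

Using a fixed cut-off function of $r$, interpolate from the metric of $U_j$ near $r=0$ to that of $U_j'$ near $r=1$. This gives a smooth metric on $O'$ with sectional curvatures $-1+o(1)$ as $L\to\infty$. By \eqref{tubevol}, the new volume of $U_j'$ is $(1+o(1))\Vol(U_j)$. Both errors depend only on $L$, so Theorem \ref{negative} gives the result.
\end{proof}

\begin{lemma}\label{short}
Let $O'$ be a refilling of a hyperbolic orbifold $O$ with $|m_j'|\leq|m_j|$ for all $j$. If $O'$ is hyperbolic, then
$$\Vol(O')\leq\Vol(O)-\frac12\sum_j\Area(\partial U_j)\bigl(\tau(|m_j|)-\tau(|m_j'|)\bigr).$$
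\end{lemma}

\begin{proof}
Glue in the tubes $U_j'$ with their own metrics. This gives a continuous metric $h$ on $O'$, hyperbolic away from the gluing tori. By \eqref{tubevol}, its volume is the right-hand side of the inequality. We smooth the corners, in a simple instance of a construction of Miao \cite{Mia}.

Near a gluing torus, $h=dr^2+h_r$, where $r$ is now the signed distance from the torus, increasing away from the tube, and each $h_r$ is a translation-invariant flat metric. Put $\phi(r)=\log\Area(h_r)$. A smooth metric of this form has
\begin{equation}\label{scal}
\scal=-2\phi''-(\phi')^2-\tfrac14|\partial_rh_r|^2.
\end{equation}
Let $\rho'\leq\rho$ be the radii of $U_j'$ and $U_j$. At $r=0$ the mean curvature $\phi'$ jumps from $2\coth2\rho'$ to $2\coth2\rho$, which is no larger. Hence we can smooth $\phi$ inside $|r|<\theta$ so that $\phi'$ is bounded and $\phi''$ is bounded above, independently of $\theta$. In the same interval, smooth the path of unit-area metrics $e^{-\phi}h_r$, keeping its first derivative bounded. Let $h^\theta$ be the resulting metric on $O'$. By \eqref{scal}, its scalar curvature is bounded below independently of $\theta$, and equals $-6$ outside a set of volume $O(\theta)$. Therefore
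$$\lim_{\theta\to0}\int_{O'}|\scal_-|^{3/2}\,dv_{h^\theta}=6^{3/2}\Vol(O',h).$$
If $O'$ is closed, Theorem \ref{perelman} finishes the proof.

If not, fix $\theta$ and fill all the cusps of $O'$ along slopes whose lengths tend to infinity. By Lemma \ref{long}, the resulting closed orbifolds are eventually hyperbolic, and the lower limit of their volumes is at least $\Vol(O')$. The metric $h^\theta$ is hyperbolic in the cusps, so we may apply to it the construction in the proof of Lemma \ref{long}. This gives metrics on the closed orbifolds whose integrals $\int|\scal_-|^{3/2}$ converge to that of $h^\theta$. Apply Theorem \ref{perelman} to these metrics, pass to the limit, and then let $\theta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $\eta\in(0,1)$ with $(1-\eta)^2\geq1-\varepsilon$, and let $L$ be given by Lemma \ref{long}. Fix integers $k$ and $q$, and define $\kappa>0$, by
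$$k\geq\max\{7,L/\mu\},\qquad q\geq\max\{3,4L^2/\mu^2\},\qquad\kappa=\frac{\mu^2}{4}\bigl(\tau(2kL)-\tau(kL)\bigr).$$
These constants depend only on $\varepsilon$.

Let $N$ have $n$ cusps. For a Dehn filling $t=(t_j)_{j\in J}$ and a set $A\subset J$, let $O(A,t)$ be the orbifold with underlying space $N(t)$ in which the core of the $j$-th solid torus is singular of order $k$ for each $j\in J\setminus A$.

\medskip
\textbf{Claim 1:} If $N(t|_A)$ is hyperbolic, then so is $O(A,t)$, and
$$(1-\eta)\Vol(N(t|_A))\leq\Vol(O(A,t))\leq V.$$

\begin{pfc}
The orbifold $O(A,t)$ is the refilling of $N(t|_A)$ along the classes $kt_j$, $j\in J\setminus A$. On the cusp tori of Lemma \ref{margulis} these have length at least $k\mu\geq L$, so Lemma \ref{long} gives hyperbolicity and the first inequality. The orbifold is also a refilling of cusps of $N$, so Lemma \ref{short} gives the second.
\end{pfc}

For each such pair $(A,t)$ we fix, once and for all, the hyperbolic metric on $O(A,t)$ and the tubes $U_j$, $j\in J\setminus A$, given by Lemma \ref{margulis}. We identify $H_1(\partial U_j;\Z)$ with $H_1(T_j;\Z)$. We also fix an enumeration of the pairs $(j,u)$ with $u\in H_1(T_j;\Z)$ primitive.

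Now let $s=(s_j)_{j\in J}$ be any Dehn filling of $N$. We describe a procedure which maintains a filling $t=(t_j)_{j\in J}$ with $t_j\equiv s_j \pmod q$, together with the set
$$A=\{j\in J: t_j=s_j\}.$$
At the start, $t_j$ is the first primitive class congruent to $s_j$ modulo $q$. We then repeat the following steps.
\begin{enumerate}
\item[(a)] If $N(t|_A)$ is not hyperbolic, stop.
\item[(b)] Look for $j\in J\setminus A$ and a primitive class $u\neq t_j$, with $u\equiv t_j\pmod q$, whose length on $\partial U_j\subset O(A,t)$ is at most $L$. If there is none, stop.
\item[(c)] Take the first such pair $(j,u)$ and replace $t_j$ by $u$. If $u=s_j$, add $j$ to $A$.
\end{enumerate}

\medskip
\textbf{Claim 2:} Step (c) is performed at most $V/\kappa$ times.
\medskip

\begin{pfc}
Consider one execution of (c), and let $t'$ be the new filling. The classes $u$ and $t_j$ are primitive, distinct and congruent modulo $q\geq3$, so they are not proportional. Their intersection number is thus a non-zero multiple of $q$. Measuring on $\partial U_j$, we get
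$$|u|\,|t_j|\geq q\Area(\partial U_j)\geq q\mu^2/2\geq2L^2,$$
so $|t_j|\geq2L$. The orbifold $O(A,t')$ is hyperbolic by Claim 1. It is the refilling of $O(A,t)$ in which the meridian $kt_j$, of length at least $2kL$, is replaced by $ku$, of length at most $kL$. By Lemma \ref{short},
$$\Vol(O(A,t'))\leq\Vol(O(A,t))-\kappa.$$

Suppose next that $j$ is added to $A$ and that the procedure does not then stop at (a). By Claim 1, $O(A\cup\{j\},t')$ is hyperbolic. It is the refilling of $O(A,t')$ in which the meridian $ku$ is replaced by the shorter class $u$, so by Lemma \ref{short} the volume does not increase.

The volume of the current orbifold therefore starts at no more than $V$, stays positive, and drops by at least $\kappa$ at each execution of (c).
\end{pfc}

So the procedure stops. Its \emph{output} is the sub-filling $s'=t|_A=s|_A$ at that moment. If it stops at (a), then $s'$ is exceptional.

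\medskip
\textbf{Claim 3:} If the procedure stops at (b), then $N(s')$ and $N(s)$ are hyperbolic and $\Vol(N(s))\geq(1-\varepsilon)\Vol(N(s'))$.
\medskip

\begin{pfc}
The manifold $N(s')$ is hyperbolic because we passed (a). For $j\in J\setminus A$, the class $s_j$ is congruent to $t_j$ and different from it. Since (b) found nothing, $s_j$ has length greater than $L$ on $\partial U_j$. The meridian of $U_j$ has length at least $k\mu\geq L$. The refilling of $O(A,t)$ along all these classes $s_j$ is $N(s)$. By Lemma \ref{long} it is hyperbolic, and with Claim 1 we get
$$\Vol(N(s))\geq(1-\eta)\Vol(O(A,t))\geq(1-\eta)^2\Vol(N(s')).$$
This proves the claim.
\end{pfc}

Let $\mathcal F$ be the set of outputs as $s$ ranges over all Dehn fillings of $N$. It remains to count them. The initial pair $(A,t)$ is determined by the set $J$, the residues of the $s_j$ modulo $q$, and the initial set $A$. So there are at most $(2q^2+1)^n$ initial pairs. From then on, the procedure depends on $s$ only through the answers to the questions ``is $u=s_j$?'' in step (c). By Claim 2, the runs with a given initial pair form a binary tree of depth at most $V/\kappa$, and each leaf determines the output $t|_A$. Since $n\leq V/v_3\leq V$ by \cite{Ada},
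$$|\mathcal F|\leq(2q^2+1)^n\,2^{V/\kappa}\leq\bigl((2q^2+1)\,2^{1/\kappa}\bigr)^V.$$
This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{isolated}]
Apply Theorem \ref{main} with $\varepsilon=1/2$. Let $s$ be an isolated exceptional filling and $s'\in\mathcal F$ the corresponding sub-filling. As $N(s)$ is not hyperbolic, $s'$ is exceptional. As $s$ is isolated, $s=s'\in\mathcal F$.
\end{proof}

\section{Volume of $M_{\bar\gamma}$}\label{volume}

Throughout this section $\gamma$ is a filling geodesic multi-curve in $\mathcal O$, and we abbreviate $i=i(\gamma,\gamma)$ and $\chi=\chi(\mathcal O)$. The number $F$ of faces is at most $i+2$ by Euler's formula. In each face $R$ choose a \emph{centre}, which is the cone point if there is one, and let $\alpha_R\geq1$ be its order.

\subsection{Lifts as Dehn fillings}

We recall the construction of \cite{Tur,CT}. Let $N_\gamma$ be obtained from $M_{\bar\gamma}$ by removing the fibers over all the centres. For each edge of the graph $\gamma$, draw an arc crossing it once and joining the centres of the adjacent faces, with disjoint interiors for distinct edges. The preimage of such an arc in $N_\gamma$ is a thrice-punctured sphere. These spheres cut $N_\gamma$ into $i$ \emph{blocks}, one for each double point. A block is the product of a square and a circle, minus two disjoint arcs lying over the two crossing strands. It is the double of a regular ideal octahedron along four alternate faces, and so has a hyperbolic metric with totally geodesic boundary and volume $2v_8$. Thus $N_\gamma$ is hyperbolic of volume $2v_8\,i$. Up to fiber-preserving homeomorphism it depends only on $\gamma$, and not on $M$ or $\bar\gamma$.

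It follows that $M_{\bar\gamma}=N_\gamma(s)$ for a Dehn filling $s=(s_R)$ indexed by the faces. The class $s_R$ meets the fiber $f$ in $\alpha_R$ points, and we orient it so that $s_R\cdot f=\alpha_R$. It records the gleam of $R$, and a \emph{pattern} in Theorem \ref{patterns} is a filling of some of these cusps. Replacing each $s_R$ by $s_R+g_R\alpha_Rf$ keeps the local type of every fiber and changes the Euler number by $\pm\sum g_R$. When this sum is zero the ambient Seifert-fibered space is again $M$, and this defines the lift $\bar\gamma^g$.

Since Dehn filling strictly decreases volume \cite{Thu}, every lift satisfies
\begin{equation}\label{upper}
\Vol(M_{\bar\gamma})<2v_8\,i.
\end{equation}

We first exclude the exceptional alternative in Theorem \ref{main}. The proof follows the scheme of \cite{FH,CRM}. We include it because $\gamma$ need not be geodesic for a hyperbolic metric once the centres are removed.

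\begin{lemma}\label{partial}
Let $M_{\bar\gamma}=N_\gamma(s)$. For every set $A$ of faces, $Y=N_\gamma(s|_A)$ is hyperbolic.
\end{lemma}

\begin{proof}
By Theorem \ref{crm} we may assume that some face is not in $A$. Let $\mathcal O'$ be $\mathcal O$ minus the centres of the faces outside $A$, and let $M'=p^{-1}(\mathcal O')$, so that $Y=M'\setminus\bar\gamma$. Near each removed centre, replace $\sinh r$ in the polar form of the metric by a positive function with positive second derivative which is exponential near $r=-\infty$. This gives a complete negatively curved metric on $\mathcal O'$ for which $\gamma$ is still a union of distinct primitive closed geodesics.

The manifold $M'$ is irreducible and no component of $\bar\gamma$ is null-homotopic in it, so $Y$ is irreducible. It is not Seifert-fibered, because it has the hyperbolic filling $M_{\bar\gamma}$. By Thurston's hyperbolization theorem it suffices to show that any incompressible torus $T\subset Y$ is boundary parallel. In $M'$, the torus $T$ is incompressible, bounds a solid torus, or lies in a ball.

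\medskip
\textbf{Case 1:} $T$ is incompressible in $M'$. Then it is isotopic in $M'$ to the vertical torus over a simple closed curve $c$, and $\gamma$ can be homotoped off $c$. Since $\gamma$ fills $\mathcal O'$, it crosses every closed geodesic transversely, and such a crossing cannot be removed by a homotopy. Hence $c$ is peripheral, and $T$ cuts off an end $T^2\times[0,\infty)$ of $M'$. No component of $\gamma$ is peripheral, so this end misses $\bar\gamma$ and $T$ is boundary parallel.

\medskip
\textbf{Case 2:} $T$ bounds a solid torus $W\subset M'$. Then $W$ contains some component of $\bar\gamma$. The components project to distinct primitive geodesics, so $W$ contains exactly one, say $\beta$, and $\beta$ generates $\pi_1(W)$. The cover of $M'$ corresponding to $\pi_1(W)$ is the product of an open annulus with $\R$. In it, $\beta$ lifts to a section over the core geodesic of the annulus, whose complement is $T^2\times\R$. The solid torus $W$ lifts homeomorphically, and its boundary separates the two ends of this $T^2\times\R$. It is therefore isotopic to a level torus, and $W\setminus\beta$ is a product.

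\medskip
\textbf{Case 3:} $T$ lies in a ball of $M'$. Then it lifts to the universal cover $P\times\R$ of $M'$, where $P$ is the universal cover of $\mathcal O'$. The lift lies in $D\times\R$ for some closed metric disk $D\subset P$. Let $Z$ be the complement in $D\times\R$ of the preimage of $\bar\gamma$. Choose a point $o\in P\setminus D$ lying on no lift of $\gamma$. The angular coordinate about $o$ foliates $D\times\R$ by strips, and it is strictly monotone along each removed arc. As the angle increases, the sublevel sets of $Z$ gain a $1$-handle when an arc enters, and do not change when an arc leaves. So $\pi_1(Z)$ is free and cannot contain $\pi_1(T)$. This case does not occur.
\end{proof}

\subsection{Filling few faces}

We now show that filling a small proportion of the faces costs a small proportion of the volume. The first step bounds the number of double points on those faces, by the crossing number method of Sz\'ekely \cite{Sze} and of Dey and Pach \cite{DP}.

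\begin{lemma}\label{faces}
For any set $A$ of faces, at most $9\sqrt{i\,(|A|+|\chi|)}$ double points of $\gamma$ lie on the boundary of a face in $A$.
\end{lemma}

\begin{proof}
Let $E$ be the sum of the numbers of sides of the faces in $A$. Then $E\leq4i$, and it suffices to bound $E$. For each side of each face in $A$, mark an interior point of that side, all marks being distinct. Join the mark to the centre of the face by a geodesic segment.

Lift this picture to $\mathbb H^2$, where the faces become compact convex polygons. Two consecutive marks on a lift of $\gamma$ determine a \emph{path}: it runs from the centre of the first polygon to its mark, along the geodesic to the second mark, and then to the centre of the second polygon. There are $E$ orbits of paths. A geodesic contains at most one side of a convex polygon, so each path joins distinct centres. Two convex polygons with disjoint interiors have at most four common lines containing a side of each, so at most four paths join a given pair of centres.

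Choose a closed surface $\Sigma$ covering $\mathcal O$, of degree $d$ say, whose systole is more than twice the length of any path. In $\Sigma$ there are $dE$ paths, each embedded. They join at most $d|A|$ centres, with no loops and with multiplicity at most four.

Say that two paths \emph{conflict} if they pass through the same double point. There are at most $di$ conflicting pairs. A family of paths without conflicts can be perturbed to an embedded graph, since two paths which share a segment from a centre to a mark leave it in opposite directions. By Euler's formula, such a family has at most $12d(|A|+|\chi|)$ members. On the other hand, Tur\'an's theorem gives a family without conflicts of size at least
$$\frac{(dE)^2}{dE+2di}\geq\frac{dE^2}{6i}.$$
Hence $E^2\leq72\,i\,(|A|+|\chi|)$.
\end{proof}

We use the following theorem of Agol, Storm and Thurston \cite[Theorem 9.1]{AST}. If $S$ is a properly embedded incompressible surface in a finite-volume hyperbolic $3$-manifold $Y$, then $\Vol(Y)\geq\frac{v_3}{2}\|D(Y|S)\|$. Here $D(Y|S)$ is obtained by cutting $Y$ along $S$ and doubling along the copies of $S$, and $\|\cdot\|$ is the simplicial volume.

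\begin{lemma}\label{blocks}
Let $M_{\bar\gamma}=N_\gamma(s)$. For every set $A$ of faces,
$$\Vol(N_\gamma(s|_A))\geq2v_8\Bigl(i-9\sqrt{i\,(|A|+|\chi|)}\Bigr).$$
\end{lemma}

\begin{proof}
By Lemma \ref{partial}, $Y=N_\gamma(s|_A)$ is hyperbolic. Let $S$ be the union of the thrice-punctured spheres belonging to the edges of $\gamma$ that border no face in $A$. It is properly embedded in $Y$. It is incompressible, because every essential simple closed curve on $S$ is parallel to an essential curve on a cusp torus of $Y$. If a double point lies on no face in $A$, its block is a component of $Y|S$, and the double of this block is hyperbolic of volume $4v_8$. Each such block contributes $2v_8$ to the bound of Agol, Storm and Thurston, and Lemma \ref{faces} counts them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patterns}]
We may assume $\varepsilon<1$. Put $\sigma=\varepsilon/(20v_8)$ and $\delta=\sigma^2$. Apply Theorem \ref{main} to $N_\gamma$ with $\sigma$ in place of $\varepsilon$. This gives a set $\mathcal F$ of size at most $C_0^{2v_8i}$, where $C_0$ depends only on $\varepsilon$. Our patterns are the members of $\mathcal F$ which fill only cusps belonging to faces, and fill at least $\delta i$ of them.

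Suppose that $M_{\bar\gamma}=N_\gamma(s)$ and that $s$ extends no pattern. Then the sub-filling $s|_A\in\mathcal F$ given by Theorem \ref{main} has $|A|<\delta i$. It is not exceptional, by Lemma \ref{partial}. Since
$$\sqrt{i\,(\delta i+|\chi|)}\leq\sigma i+\frac{|\chi|}{2\sigma},$$
Theorem \ref{main} and Lemma \ref{blocks} give
$$\Vol(M_{\bar\gamma})\geq(1-\sigma)\Vol(N_\gamma(s|_A))\geq2v_8(1-10\sigma)\,i-\frac{9v_8}{\sigma}|\chi|=(2v_8-\varepsilon)\,i-\frac{9v_8}{\sigma}|\chi|.$$
Take $C=\max\{C_0^{2v_8},9v_8/\sigma\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
The upper bound is \eqref{upper}. Let $C$ and $\delta$ be given by Theorem \ref{patterns}, and take $K\geq\max\{C,168v_8/\delta\}$. Since $|\chi|\geq1/42$, the lower bound is trivial when $\delta i<2$. So assume $\delta i\geq2$.

Choose $g$ uniformly at random in $\{-w,\dots,w\}^F$. The filling $(s_R+g_R\alpha_Rf)$ extends a given pattern with probability at most $(2w+1)^{-\delta i}$. The sum $\sum g_R$ is symmetric and unimodal and takes at most $(2w+1)F$ values, so it vanishes with probability at least $1/((2w+1)F)$. Also $F\leq i+2\leq3^i$. Among the vectors with sum zero, the proportion for which $\bar\gamma^g$ matches some pattern is therefore at most
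$$C^i\,F\,(2w+1)^{1-\delta i}\leq\bigl(3C\,(2w+1)^{-\delta/2}\bigr)^i.$$
After enlarging $K$ in terms of $C$ and $\delta$, this is at most $e^{-i}$ for all $w\geq K$. Theorem \ref{patterns} gives the lower bound for every other $g$.
\end{proof}

Our argument needs each face to have many possible gleams, so that a correct guess is worth more than the bits spent on recording it. It does not apply to the $2^{i(\gamma,\gamma)}$ lifts obtained from the diagram of $\gamma$ by choosing the upper strand at each double point.

\begin{question}\label{question}
Is there $c>0$ such that, for every filling geodesic $\gamma$ on a closed hyperbolic surface $\Sigma$, at least half of the choices of over- and under-crossings give a link in $M=\Sigma\times\mathbb S^1$ with $\Vol(M_{\bar\gamma})\geq c\,i(\gamma,\gamma)$?
\end{question}

\end{document}
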